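\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\title{Quantum Integrable 1D Non-Abelian Anyonic Models:\\
Construction and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bethe ansatz solvable lattice and field models of mobile $SU(n)_k$ anyons, including Ising and Fibonacci anyons, are constructed. The lattice model comes from a braided Yang--Baxter equation with a non-Abelian braiding matrix and is an integrable point of the anyonic $t$--$J$ model. The field model is a non-Abelian derivative nonlinear Schr\"odinger model, solvable exactly when its derivative coupling is $\pm\tan\frac{\pi}{n+k}$. All solvable gases with $\delta$ and derivative $\delta$-function interactions in the two fusion channels are classified. The Abelian derivative gas collapses for large particle number $N$. We prove that the energy of the non-Abelian one is at least $-{\rm const}\cdot N$ for $n<k$, and that it collapses for $n>k$.
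\end{abstract}

\section{Introduction}

In one dimension (1D), fractional statistics and interactions can be treated together exactly. The $\delta$-function anyon gas \cite{K99} and its extension by a derivative $\delta$-function potential \cite{BGK} are solvable by the Bethe ansatz. Kundu \cite{K10} used the braided Yang--Baxter equation (BYBE) \cite{HK} to obtain lattice models and nonlinear Schr\"odinger (NLS) field models behind these gases, with anyonic exchange relations also at coinciding points. In all these models, as in \cite{BFGLZ}, an exchange produces only a phase. Finding non-Abelian counterparts was proposed as a problem at the end of \cite{K10}.

For non-Abelian anyons, exact solutions are known when the anyons are pinned to the sites of a chain \cite{golden,BCL}, or appear as zero modes on the solitons of a fermionic model \cite{BF}. Mobile non-Abelian anyons were studied numerically in the anyonic $t$--$J$ model of Poilblanc et al.\ \cite{tJ}, who asked whether it has an integrable point. We know of no earlier solvable continuum gas of such anyons in which the interaction depends on the fusion channel.

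A second problem concerns the derivative $\delta$-function gas itself. The soliton energies found in \cite{BBS} show that, for any nonzero derivative coupling, its energy on the line is unbounded below once there are enough particles.

We address both problems for the fundamental anyons of $SU(n)_k$, for all $n,k\ge2$. We construct an integrable lattice model and a solvable field model, and determine all solvable gases with $\delta$ and derivative $\delta$ interactions. Solvability ties the derivative coupling to the statistics. The main analytic result is that, for $n\le k$, the derivative interaction is bounded by the kinetic energy with a constant independent of the particle number. At the solvable coupling this bound gives the exact stability threshold $n=k$.

Section~\ref{s2} recalls the Abelian gases and the fusion spaces. Subsections~\ref{s31} and~\ref{s32} treat the BYBE and the lattice model, Subsection~\ref{s33} the field model and the solvable gases, and Subsection~\ref{s34} stability. Section~\ref{s4} concludes and says what remains open.

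\section{Exactly solvable 1D anyon gases and non-Abelian statistics}\label{s2}

An $N$-anyon wave function is determined by its values in the sector $\Omega_N=\{x_1<\dots<x_N\}$. Let $W_j$ be the wall $x_j=x_{j+1}$, and put $p_j=-i\partial_j$. The Abelian gases of \cite{K99,BGK,K10} have Hamiltonian $-\Delta$ in $\Omega_N$, with the contact condition
\begin{gather}
(\partial_{j+1}-\partial_j)\psi=\big(c+\kappa(p_j+p_{j+1})\big)\psi\qquad\text{on }W_j. \label{bc}
\end{gather}
The real numbers $c$ and $\kappa$ are the $\delta$ and derivative $\delta$ couplings, and the statistical angle only rescales them. The Bethe ansatz is
\begin{gather}
\psi=\sum_{w\in S_N}v_w\exp\Big(i\sum_j\lambda_{w(j)}x_j\Big). \label{bethe}
\end{gather}
Let $v$ be the amplitude of a term with momenta $\lambda_1,\lambda_2$ in places $j,j+1$, and $v'$ that of the term with these two momenta interchanged. Then \eqref{bc} reads
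\begin{gather}
(\lambda_--i\ell)\,v'=(\lambda_-+i\ell)\,v,\qquad \lambda_\pm=\lambda_2\pm\lambda_1,\qquad \ell=c+\kappa\lambda_+ . \label{amp}
\end{gather}
A hard core, $\psi=0$ on $W_j$, gives $v'=-v$.

For non-Abelian anyons $\psi$ takes values in a fusion space. Fix $n,k\ge2$ and put
\[
\varphi=\frac{\pi}{n+k},\qquad q=e^{i\varphi},\qquad [m]=\frac{\sin m\varphi}{\sin\varphi}.
\]
Call a Young diagram admissible if it has at most $n$ rows and its first row exceeds its $n$-th row by at most $k$. The fusion space $V_N$ has an orthonormal basis of paths of admissible diagrams, which start from the empty diagram and add one box in each of $N$ steps. The last diagram is the total charge. We use two results of Wenzl \cite{Wenzl}.

(W1) There are real symmetric matrices $E_1,\dots,E_{N-1}$ on $V_N$ obeying the Hecke relations
\begin{gather}
E_j^2=[2]E_j,\qquad E_jE_{j+1}E_j-E_j=E_{j+1}E_jE_{j+1}-E_{j+1},\qquad [E_j,E_l]=0\quad(|j-l|>1). \label{hecke}
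\end{gather}
The matrix $E_j$ changes only the $j$-th diagram of a path, and its entries depend only on diagrams $j-1,j,j+1$. It acts as $[2]$ if boxes $j$ and $j+1$ lie in the same column.

(W2) The algebras $\cA_N$ generated by $1,E_1,\dots,E_{N-1}$ form an increasing sequence of finite-dimensional $C^*$-algebras. They carry a faithful positive trace with $\tr1=1$ and
\begin{gather}
\tr(OE_N)=\eta\tr O\quad(O\in\cA_N),\qquad \eta=[n-1]/[n]. \label{markov}
\end{gather}

The eigenvalues $1$ and $0$ of the projection $P_j=E_j/[2]$ label the two fusion channels of anyons $j$ and $j+1$. For $n=2$, channel $1$ is the vacuum channel, and $k=2,3$ give the Ising and Fibonacci projections. By \eqref{hecke}, the unitary matrices $g_j=q-E_j$ satisfy the braid relations. We take $\sigma_j=-qg_j$ as the exchange matrix; it equals $1$ in channel $1$ and $-q^2$ in channel $0$. Note that \eqref{hecke} is invariant under $E_j\to[2]-E_j$. Also $E_1\ne E_2$, since $\tr E_1E_2=\eta^2\ne[2]\eta=\tr E_1^2$.

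\section{Construction and stability of integrable non-Abelian models}

\subsection{Braided Yang--Baxter equation}\label{s31}

For any operators $e_j$ obeying \eqref{hecke}, consider the standard Baxterization \cite{Jimbo}
\begin{gather}
R_j(z)=1+f(z)e_j,\qquad f(z)=\frac{z-1}{q-z/q}. \label{R}
\end{gather}
Expanding the products and using \eqref{hecke} gives
\begin{gather}
R_1(z)R_2(z'')R_1(z')-R_2(z')R_1(z'')R_2(z)
=\frac{(q-q^{-1})^2(zz'-z'')\,(e_1-e_2)}{(q-z/q)(q-z'/q)(q-z''/q)}. \label{ybe}
\end{gather}

Now place $N$ anyons on distinct sites of $\mathbb Z$, with wave functions in $V_N$. Define $e_x$ on the bond $(x,x+1)$ according to its occupation:
\begin{gather}
e_x=0\ \text{ on }\circ\circ,\qquad
e_x=\begin{pmatrix}q&-1\\-1&q^{-1}\end{pmatrix}\text{ on }(\bullet\circ,\ \circ\bullet),\qquad
e_x=[2]-E_j\ \text{ on }\bullet\bullet . \label{ex}
\end{gather}
In the last case the bond holds anyons $j$ and $j+1$, counted from the left. This is a fusion-path version of the generator behind the $q$-deformed supersymmetric $t$--$J$ chain \cite{FK}.

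The $e_x$ obey \eqref{hecke}. Only the cubic relation, on three sites, needs a check.
\begin{itemize}
\item With no anyon it is trivial, and with three it is the relation for $[2]-E_j$.
\item With one anyon, $e_1=uu^T$ and $e_2=u'u'^T$, where $u=(q^{1/2},-q^{-1/2},0)^T$ and $u'=(0,q^{1/2},-q^{-1/2})^T$. Since $u^Tu'=-1$, both sides of the relation vanish.
\item With two anyons a single $E_j$ occurs, and we may replace it by an eigenvalue. For the eigenvalue $[2]$, the previous calculation applies to the hole, with $q\to q^{-1}$. For the eigenvalue $0$ it applies to $[2]-e_x$, after a change of signs of the basis vectors.
\end{itemize}

Let the braiding matrix $Z_x$ exchange the contents of sites $x$ and $x+1$, acting as $\sigma_j$ when both are occupied. Carrying the content of one site across a bond gives
\[
Z_1Z_2X_1=X_2Z_1Z_2,\qquad Z_2Z_1X_2=X_1Z_2Z_1\qquad (X=e\text{ or }Z).
\]
With three anyons this follows from the braid relation. With fewer, at most one $\sigma_j$ occurs and it commutes with all other factors. Regard sites $1$ and $2$ as auxiliary, and define the Lax operator $L(z)=Z_2^{-1}R_2(z)$. Then $R_1(z)R_2(z')=Z_1Z_2\,Z_1L(z)Z_1^{-1}L(z')$, and \eqref{ybe} becomes
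\begin{gather}
R_1(z/z')\,Z_1L(z)Z_1^{-1}L(z')=Z_1L(z')Z_1^{-1}L(z)\,R_1(z/z'). \label{bybe}
\end{gather}
This is a BYBE of the type used in \cite{HK,K10}, written in braid notation. The diagonal matrix of phases in \cite{K10} is replaced by a non-Abelian $Z$.

\subsection{Quantum integrable lattice model}\label{s32}

i) {\bf Anyonic $t$--$J$ model.} {\it Let $h_x$ move an anyon across the bond $(x,x+1)$ to an empty site, in either direction. Let $P_{x,x+1}$ be $P_j$ on a doubly occupied bond and zero otherwise. For every $N$, the Hamiltonian
\begin{gather}
H_{tJ}=-\sum_xh_x-J\sum_xP_{x,x+1},\qquad J=\pm2\cos\frac{\pi}{n+k}, \label{tJ}
\end{gather}
belongs to a family of commuting local charges generated by a transfer matrix, and is solvable by the Bethe ansatz.}

In the notation of \cite{tJ} this is the point $V=0$, with $|J/t|=\sqrt2$ for Ising anyons and $|J/t|=(1+\sqrt5)/2$ for Fibonacci anyons.

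{\it Proof.} Conjugating by $(-1)^{\sum x_j}$ and changing the overall sign reverses $J$, so take $J=[2]$. Put $\tau_{a,b}(z)=R_b(z)\cdots R_a(z)$. Iterating \eqref{bybe}, in its form \eqref{ybe}, gives
\begin{gather}
R_b(z/z')\,\tau_{a-1,b-1}(z)\,\tau_{a,b}(z')=\tau_{a-1,b-1}(z')\,\tau_{a,b}(z)\,R_{a-1}(z/z'). \label{rtt}
\end{gather}
Since $R_x=1$ on an empty bond, each matrix element of $\tau_{a,b}$ is eventually constant as $a\to-\infty$, $b\to\infty$. This defines the transfer matrix $\tau(z)$. A matrix element has a factor $-f$ for each hop and at most $2N$ other factors different from $1$. Hence $\tau$ is a bounded operator, analytic in $f$, for $|f|<1$.

Under $\tau$ an anyon moves at most one step to the left. A matrix element of \eqref{rtt} therefore involves a fixed finite set of intermediate configurations. For distant $a,b$ the two outer factors act on empty bonds, and we obtain $[\tau(z),\tau(z')]=0$.

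The Taylor coefficients of $\log\tau$ in $f$ thus commute. By the Baker--Campbell--Hausdorff formula they are sums of nested commutators of neighbouring $e_x$, so they are local. The first is $\sum_xe_x=H_{tJ}+[2]N$, because a run of $m$ adjacent anyons collects the scalar $q+q^{-1}+(m-1)[2]=m[2]$ from \eqref{ex}.

Next take \eqref{bethe} on the lattice, with $y_j=e^{i\lambda_j}$. It has energy $-\sum_j(y_j+y_j^{-1})$ provided that, in the arguments $j,j+1$,
\[
\psi(x,x)+\psi(x+1,x+1)=E_j\psi(x,x+1).
\]
This says $(1+y_1y_2)(v+v')=E_j(y_2v+y_1v')$. Solving in each channel gives
\[
v'=-\big(1+f(z)E_j\big)v,\qquad z=\frac{h(y_2)}{h(y_1)},\qquad h(y)=\frac{y-q^{-1}}{y-q}.
\]
By \eqref{ybe} and $R(z)R(1/z)=1$, these relations are consistent for generic $y_j$ and any initial amplitude in $V_N$. \hfill$\square$

\subsection{Field model and solvable gases}\label{s33}

ii) {\bf Non-Abelian derivative NLS field model.} We realize an exchange algebra of the kind introduced in \cite{RS} on the Fock space $\bigoplus_NL^2(\Omega_N;V_N)$; compare \cite{LM}.

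Let $a_i:V_N\to V_{N-1}$ delete the last step of a path if that step is in row $i$, and give zero otherwise. Then $\sum_ia_i^*a_i=1$, and $a_i$ commutes with $\cA_{N-1}$. Also $a_ia_j^*=\delta_{ij}\Pi_i$, where $\Pi_i$ projects onto the charges that admit a further box in row $i$. Put $\beta^N_r=\sigma_{N-1}\cdots\sigma_r$, with $\beta_N^N=1$, and define the fields by
\[
(A_i(x)\psi)(x_1,\dots,x_{N-1})=a_i\beta_r^N\psi(x_1,\dots,x_{r-1},x,x_r,\dots,x_{N-1}),\qquad x_{r-1}<x<x_r .
\]
By (W1), the operators $(Z^{\pm})_{ij}^{lm}=a_ia_j\sigma_{N-1}^{\pm1}a_m^*a_l^*$ are functions of the total charge. With $\pm$ the sign of $x-y$, the fields obey
\begin{gather}
A_i(x)A_j(y)=\sum_{l,m}(Z^{\pm})_{ij}^{lm}A_l(y)A_m(x), \label{cr1}\\
A_i(x)A_j^\dagger(y)-\sum_{l,m}A_l^\dagger(y)(Z^{\mp})_{li}^{mj}A_m(x)=\delta_{ij}\Pi_i\,\delta(x-y). \label{cr2}
\end{gather}
To see this, note that for $r<s$ the braid relations give
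\[
\beta_{s-1}^{N-1}\beta_r^N=\beta_r^N\beta_s^N=\sigma_{N-1}\beta_r^{N-1}\beta_s^N .
\]
Equality of the outer expressions is \eqref{cr1}. The product $A_i(x)A_j^\dagger(y)$ is a sum of terms $a_i\beta_r^N(\beta_s^N)^{-1}a_j^*$, where $r,s$ are the places of $x,y$. The terms $r=s$ give the right side of \eqref{cr2}. The terms $r<s$ give the exchange term, because $\beta_r^N(\beta_s^N)^{-1}=(\beta_{s-1}^{N-1})^{-1}\sigma_{N-1}\beta_r^{N-1}$. For $r>s$ use the inverse identity.

The Hamiltonian is the quadratic form
\begin{gather}
\hat H=\int dx\Big(\sum_i\partial_xA_i^\dagger\,\partial_xA_i+\sum_{i,j}(A_iA_j)^\dagger(c-i\kappa\partial_x)(A_iA_j)\Big). \label{field}
\end{gather}
Finite kinetic energy requires $A_i(x)\psi$ to have no jump when $x$ passes another particle. This means $\sigma_j\psi=\psi$ on $W_j$, that is,
\begin{gather}
P_j\psi=\psi\qquad\text{on }W_j. \label{pauli}
\end{gather}
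So the statistics itself imposes a hard core in channel $0$. On such states $A_i(x)A_j(y)\psi$ is continuous, and \eqref{cr1} holds at $x=y$ too.

Let $\cS_N$ be the space of smooth $V_N$-valued functions on the closed sector that satisfy \eqref{pauli} and decay rapidly with all derivatives. Since the $\beta_r^N$ are unitary, the $N$-particle sector of \eqref{field} is the form $\cE=T+\kappa I+cD$ on $\cS_N$, where
\[
T=\sum_a\int_{\Omega_N}|\partial_a\psi|^2,\qquad
I=\sum_j\int_{W_j}\langle\psi,(p_j+p_{j+1})\psi\rangle,\qquad
D=\sum_j\int_{W_j}|\psi|^2 .
\]
Inner products are linear in the second argument. On $W_j$ the common coordinate is integrated once, so that
\begin{gather}
\int_{\Omega_N}\sum_b\partial_bF_b=\sum_j\int_{W_j}(F_j-F_{j+1}). \label{stokes}
\end{gather}

The form $I$ is real: on integrating by parts along the walls, each triple collision occurs twice, with opposite signs. Let $\cS_N^0\subset\cS_N$ consist of the functions that also satisfy \eqref{bc} in channel $1$. By \eqref{stokes}, $\cE(\chi,\psi)=\langle\chi,-\Delta\psi\rangle$ for $\chi\in\cS_N$ and $\psi\in\cS_N^0$. Thus the $N$-particle sector of \eqref{field} is a gas with the interaction \eqref{bc} in channel $1$ and a hard core in channel $0$.

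\medskip
iii) {\bf Classification of solvable gases.} {\it In each channel $a=0,1$ impose either a hard core or \eqref{bc} with couplings $c_a,\kappa_a$. For $N\ge3$, the ansatz \eqref{bethe} is consistent for generic momenta and every initial amplitude in $V_N$ exactly in the following cases:
\begin{enumerate}
\item[(a)] the two channels carry the same condition;
\item[(b)] one channel has a hard core, and the other has $\kappa=\pm\tan\varphi$ and any $c$;
\item[(c)] $\{\kappa_0,\kappa_1\}=\pm\{\tan\frac\varphi2,\cot\frac\varphi2\}$ and $c_0/\kappa_0=c_1/\kappa_1$.
\end{enumerate}
In particular, the field model \eqref{field} is solvable if and only if $\kappa=\pm\tan\frac{\pi}{n+k}$.}

Case (a) is an Abelian gas with an inert fusion space. Hence no pure $\delta$ interaction that distinguishes the channels is solvable. This contrasts with particles with ordinary spin \cite{Yang,AFK}.

{\it Proof.} We follow Yang's method \cite{Yang}. By \eqref{amp}, $v'=Y_j(\lambda_1,\lambda_2)v$, where $Y_j$ has the eigenvalue $-1$ or $(\lambda_-+i\ell_a)/(\lambda_--i\ell_a)$ in channel $a$. Clearly $Y_j(\lambda_2,\lambda_1)Y_j(\lambda_1,\lambda_2)=1$, and distant $Y_j$ commute. Consistency is therefore equivalent to
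\begin{gather}
Y_j(\lambda_2,\lambda_3)Y_{j+1}(\lambda_1,\lambda_3)Y_j(\lambda_1,\lambda_2)
=Y_{j+1}(\lambda_1,\lambda_2)Y_j(\lambda_1,\lambda_3)Y_{j+1}(\lambda_2,\lambda_3). \label{yang}
\end{gather}
This is trivial in case (a). Otherwise the ratio of the eigenvalues in channels $1$ and $0$ is $(M-i\lambda_-M')/(M+i\lambda_-M')$, where
\[
(M,M')=(\ell_1,1),\qquad(\ell_0,-1),\qquad(\lambda_-^2+\ell_0\ell_1,\ \ell_0-\ell_1)
\]
for a hard core in channel $0$, in channel $1$, and in neither, respectively. The same ratio for $1+f(z)E_j$ is $(qz-q^{-1})/(q-z/q)$. Hence $Y_j$ is a scalar multiple of $1+f(z)E_j$, with
\[
z(\lambda_1,\lambda_2)=\frac{F(\lambda_1,\lambda_2)}{F(\lambda_2,\lambda_1)},\qquad F=M+\lambda_-M'\tan\varphi .
\]
By \eqref{ybe} and $E_1\neq E_2$, condition \eqref{yang} says that $z(\lambda_1,\lambda_3)=z(\lambda_1,\lambda_2)z(\lambda_2,\lambda_3)$. Equivalently, $z=h(\lambda_2)/h(\lambda_1)$ for a rational function $h$.

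If some $\ell_a$ vanishes identically, then $z=-1$ at $\lambda_1=\lambda_2$, which is impossible. Otherwise $M$ and $\lambda_-M'$ are coprime, so the fraction defining $z$ is in lowest terms. Thus \eqref{yang} holds if and only if $F$ is a polynomial in $\lambda_1$ times a polynomial in $\lambda_2$.

With one hard core, $F=c+(\kappa\mp\tan\varphi)\lambda_1+(\kappa\pm\tan\varphi)\lambda_2$. This factorizes exactly in case (b).

With no hard core, the quadratic part of $F$ is
\[
\lambda_-^2+(\kappa_0-\kappa_1)\tan\varphi\,\lambda_-\lambda_++\kappa_0\kappa_1\lambda_+^2 .
\]
For real couplings it cannot be $\lambda_-^2-\lambda_+^2=-4\lambda_1\lambda_2$. So $F$ must depend on one momentum only: $F=(\lambda_-\pm u)^2+b'$, with $u=\lambda_++b$ and constants $b,b'$. This means
\[
\ell_0\ell_1=u^2+b',\qquad \ell_0-\ell_1=\pm2u\cot\varphi .
\]
The second equation gives $\ell_a=\kappa_au+c'$ with a common $c'$, and $|\kappa_0-\kappa_1|=2\cot\varphi$. The first then gives $\kappa_0\kappa_1=1$ and $c'=0$. This is case (c). Conversely, in case (c) we have $F=(\lambda_-\pm u)^2$. \hfill$\square$

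\medskip
iv) {\bf Factorized scattering.} For the field model with $\kappa=\tan\varphi$, the proof gives
\begin{gather}
Y_j(\lambda_1,\lambda_2)=-1-f(z)E_j,\qquad z=\frac{c+2\kappa\lambda_2}{c+2\kappa\lambda_1}. \label{Y}
\end{gather}
For $\kappa=-\tan\varphi$, $z$ is inverted. For distinct real momenta $Y_j$ is smooth and unitary. As $z\to0$ or $\infty$ it tends to the braid matrix or its inverse, up to a phase.

Take an initial amplitude $v(\lambda)$ that is smooth and compactly supported in $\lambda_1>\dots>\lambda_N$, and integrate \eqref{bethe} against $e^{-it\sum\lambda_j^2}d^N\lambda$. The result stays in $\cS^0_N$ and solves the Schr\"odinger equation, for any self-adjoint extension of $-\Delta|_{\cS_N^0}$.

Each of its $N!$ terms is a free wave packet. As $t\to\pm\infty$, the mass of a free packet in the cone $\Omega_N$ tends to its momentum-space mass in $\pm\Omega_N$ \cite{Dollard}. So only the identity permutation survives in the past, and only the order-reversing one in the future. Hence $N$ incoming free anyons leave as $N$ free anyons with the same momenta. Their scattering matrix on $V_N$ is a product of $N(N-1)/2$ factors \eqref{Y}.

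\subsection{Stability}\label{s34}

v) {\bf Bound on the derivative interaction.} {\it Let $2\le n\le k$. For every $N$ and every $\psi\in\cS_N$,}
\begin{gather}
|I(\psi)|\le[n-1]\,T(\psi). \label{main}
\end{gather}

{\it Proof.} We write $I$ as the integral of a divergence, chosen so that the total energy density is nonnegative at every point. This is the classical null Lagrangian method; the work lies in finding the coefficients. Put
\begin{gather*}
d=[n],\qquad \nu=[2]-\eta=\frac{[n+1]}{d},\qquad \gamma=\eta\nu=1-\frac1{d^2},\\
\omega=q-\eta=\frac{q^n}{d},\qquad K_j=E_j-\eta .
\end{gather*}
Then $K_jP_j=\nu P_j$ and $g_j=\omega-K_j$.

\smallskip
{\it Step 1. Two constants.} There are $\alpha\ge0$ and $\mu\in\mathbb C$ such that
\begin{gather}
\alpha+2\nu\re\mu=1,\qquad d\mu-\frac{\mu+\bar\mu}{d}-\alpha q^{-n}=i,\qquad \alpha+|\mu|\le1. \label{const}
\end{gather}
For $n=k$ we have $q^n=i$, and we take $\alpha=1$, $\mu=0$. For $n<k$, take $\mu=r+is$ with
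\[
\alpha=\frac{d^2-2}{d[n+2]},\qquad r=\frac{\cos n\varphi}{[n+2]},\qquad s=\frac{1-\alpha\sin n\varphi}{d}.
\]
Here $[n+2]>0$ and $r>0$. Also $\alpha\ge0$, because $d\ge[2]\ge\sqrt2$. The second equation of \eqref{const} is immediate. The first follows from the identities
\[
2[n+1]\cos n\varphi=[n+1]^2-d^2+1,\qquad d[n+2]=[n+1]^2-1 .
\]
It remains to show $|\mu|\le2\nu r$. Let $\rho=[n+2]/d=2\nu\cos\varphi-1$, and let $\chi=(1-\sin n\varphi)/\cos n\varphi\in(0,1)$. Substituting $\alpha=1-2\nu r$ in $s$ gives $s/r=\chi\rho+2\nu\sin\varphi$. Since $1-\chi^2=2\chi\tan n\varphi$,
\begin{align*}
4\nu^2-|\mu|^2/r^2&=\rho(\rho+2)-\chi^2\rho^2-2\chi\rho(\rho+1)\tan\varphi\\
&=2\rho\,\big(\rho\chi(\tan n\varphi-\tan\varphi)+1-\chi\tan\varphi\big)\ \ge\ 0 .
\end{align*}

{\it Step 2. Tracing out one anyon.} Give $\cA_{b+1}$ the inner product $\tr O^*O'$, and let $\varepsilon_{b+1}$ be the orthogonal projection onto $\cA_b$. It commutes with left and right multiplication by $\cA_b$. By \eqref{markov}, $\varepsilon_{b+1}(K_b)=0$ and $\varepsilon_{b+1}(K_b^2)=\gamma$. For $b\ge2$ and $O\in\cA_b$ we have
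\begin{gather}
\varepsilon_{b+1}(g_bOg_b^*)=\varepsilon_b(O). \label{e1}
\end{gather}
Indeed, both sides are $\cA_{b-1}$-bimodule maps, and by \eqref{hecke} the bimodule $\cA_b$ is generated by $1$ and $K_{b-1}$. For $O=K_{b-1}$ both sides vanish, because the braid relation gives
\begin{gather}
g_bK_{b-1}g_b^*=g_{b-1}^*K_bg_{b-1}. \label{slide}
\end{gather}
Using $K_b=\omega-g_b=\bar\omega-g_b^*$, we deduce from \eqref{e1} that
\begin{gather}
\varepsilon_{b+1}(K_bOK_b)=\varepsilon_b(O)-d^{-2}O,\qquad
\varepsilon_{b+1}(K_bg_bOg_b^*)=\bar\omega\,(\varepsilon_b(O)-O). \label{e2}
\end{gather}

{\it Step 3. The coefficients.} For $a<b$ define Hermitian elements $B_{ab}\in\cA_b$ by
\begin{gather}
B_{a,a+1}=K_a,\qquad B_{a,b+1}=\alpha\,g_bB_{ab}g_b^*+\mu K_bB_{ab}+\bar\mu B_{ab}K_b . \label{B}
\end{gather}
By \eqref{e1} and induction, $\varepsilon_b(B_{ab})=0$. Set $B_{ba}=-B_{ab}$ and $B_{aa}=0$. We claim that
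\begin{gather}
P_j(B_{aj}-B_{a,j+1})P_j=0\qquad\text{for }a\ne j,j+1. \label{wall}
\end{gather}
For $a<j$ this follows from \eqref{B} and $\alpha+2\nu\re\mu=1$, since $g_j$ is a phase on the range of $P_j$. For $a=j+2$, the same argument together with \eqref{slide} gives $P_jB_{j,j+2}P_j=P_jK_{j+1}P_j$. For larger $a$ use induction, since $g_a$ and $K_a$ commute with $P_j$ when $a\ge j+2$.

\smallskip
{\it Step 4. Positivity.} Define Hermitian $b\times b$ matrices over $\cA_b$ by
\[
(G_b)_{aa'}=\gamma\delta_{aa'}+\frac id\,B_{a'a},\qquad
(\Gamma_b)_{aa'}=\varepsilon_{b+1}(B_{a,b+1}B_{a',b+1}).
\]
They act faithfully on columns $v=(v_1,\dots,v_b)$ with entries in $\cA_b$. Since $\langle v,\Gamma_bv\rangle=\|\sum_{a\le b}B_{a,b+1}v_a\|^2$, we have $\Gamma_b\ge0$. We prove $\Gamma_b\le G_b$ by induction. For $b=1$ both equal $\gamma$. For $b\ge2$ put
\[
\xi=\sum_{a<b}g_bB_{ab}g_b^*v_a,\qquad \zeta=\sum_{a<b}B_{ab}K_bv_a,\qquad u=\sum_{a<b}B_{ab}v_a ,
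\]
so that
\begin{gather}
\sum_{a\le b}B_{a,b+1}v_a=\alpha\xi+\bar\mu\zeta+K_b(\mu u+v_b). \label{sum}
\end{gather}
Applying \eqref{e1} and \eqref{e2} to $O=B_{ab}B_{a'b}$ gives
\[
\|\xi\|^2=\langle v,(\Gamma_{b-1}\oplus0)v\rangle,\qquad \|\zeta\|^2=\|\xi\|^2-d^{-2}\|u\|^2 .
\]
The orthogonal projection of $O\in\cA_{b+1}$ onto the subspace $K_b\cA_b$ is $\gamma^{-1}K_b\,\varepsilon_{b+1}(K_bO)$. By \eqref{e2} and $\varepsilon_b(B_{ab})=0$, the corresponding orthogonal decompositions are
\[
\xi=\xi_\perp-\frac{\bar\omega}{\gamma}K_bu,\qquad \zeta=\zeta_\perp-\frac{1}{\gamma d^2}K_bu .
\]
Since $\|K_bu\|^2=\gamma\|u\|^2$ and $\gamma+d^{-2}=1$, the two remainders have the same norm:
\[
\|\xi_\perp\|^2=\|\zeta_\perp\|^2=\|\xi\|^2-\frac{\|u\|^2}{\gamma d^2}.
\]
By the second equation of \eqref{const}, the vector \eqref{sum} equals
\[
\alpha\xi_\perp+\bar\mu\zeta_\perp+K_b\Big(v_b+\frac{iu}{\gamma d}\Big).
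\]
Using $\alpha+|\mu|\le1$, we obtain
\[
\langle v,\Gamma_bv\rangle\le\|\xi\|^2-\frac{\|u\|^2}{\gamma d^2}+\gamma\Big\|v_b+\frac{iu}{\gamma d}\Big\|^2
=\|\xi\|^2+\gamma\|v_b\|^2+\frac2d\re\langle v_b,iu\rangle .
\]
This says $\Gamma_b-(\Gamma_{b-1}\oplus0)\le G_b-(G_{b-1}\oplus0)$, which completes the induction. Thus $G_N\ge0$ in the $C^*$-algebra of $N\times N$ matrices over $\cA_N$, and hence also as an operator on $V_N^{\oplus N}$.

\smallskip
{\it Step 5. Integration.} Apply $G_N\ge0$ to the gradient of $\psi$ at each point. Since $B_{ab}$ is antisymmetric in $a,b$,
\[
0\le\gamma\sum_a|\partial_a\psi|^2+\frac id\sum_{a,b}\partial_b\langle\psi,B_{ab}\partial_a\psi\rangle .
\]
By \eqref{stokes}, the last term integrates to
\[
\frac id\sum_{j,a}\int_{W_j}\langle\psi,(B_{aj}-B_{a,j+1})\partial_a\psi\rangle .
\]
For $a\neq j,j+1$ the derivative $\partial_a$ is tangent to $W_j$. Then $\psi$ and $\partial_a\psi$ both lie in the range of $P_j$, and the term vanishes by \eqref{wall}. The terms $a=j,j+1$ give the integrand
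\[
-\frac id\langle\psi,K_j(\partial_j+\partial_{j+1})\psi\rangle=\frac\nu d\langle\psi,(p_j+p_{j+1})\psi\rangle .
\]
Therefore $\gamma T+(\nu/d)I\ge0$, which is $I\ge-[n-1]T$. Finally, the $P_j$ are real, so complex conjugation preserves $\cS_N$ and $T$ and reverses $I$. This proves \eqref{main}. \hfill$\square$

\medskip
vi) {\bf Stability threshold.} {\it Consider the solvable field model, $\kappa=\pm\tan\varphi$.
\begin{enumerate}
\item[(1)] If $n<k$, put $\epsilon=1-\sin((n-1)\varphi)/\cos\varphi>0$. Then for all $N$ and all real $c$,
\[
\cE(\psi)\ge-\frac{c^2[n-1]^2}{4\epsilon}\,N\,\|\psi\|^2 ,
\]
and $\cE\ge\epsilon T$ when $c\ge0$.
\item[(2)] If $n=k$ and $c\ge0$, then $\cE\ge0$ for all $N$.
\item[(3)] If $n>k$, then $\cE$ is unbounded below for every $c$ and every $N\ge n$.
\end{enumerate}
The constant in \eqref{main} is optimal for $n=2$ and for $n=k$.}

In cases (1) and (2), the Friedrichs extension of $-\Delta|_{\cS_N^0}$ is a self-adjoint Hamiltonian with the same lower bound, and iv) applies to it.

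{\it Proof.} We have $|\kappa|[n-1]=\sin((n-1)\varphi)/\cos\varphi$. This is less than $1$ for $n<k$ and equals $1$ for $n=k$. So \eqref{main} gives the claims for $c\ge0$. For general $c$, apply \eqref{main} to $\psi_\pm=e^{\pm is\sum x_j}\psi$:
\[
4sD(\psi)=I(\psi_+)-I(\psi_-)\le2[n-1]\big(T(\psi)+s^2N\|\psi\|^2\big).
\]
Optimizing over $s>0$ gives $D\le[n-1]\sqrt{NT}\,\|\psi\|$. Hence $\cE\ge\epsilon T-|c|[n-1]\sqrt{NT}\,\|\psi\|$, and minimizing over $T$ proves (1).

For collapse we use the Abelian strings of \cite{BBS}. Consider any $\kappa=\tan\vartheta$ with $0<\vartheta<\pi/2$; negative $\kappa$ follows by conjugation. Suppose that $m\le n$ and $\pi/2<m\vartheta<\pi$. Let $v$ be a path that begins with a column of $m$ boxes, so that $P_jv=v$ for $j<m$. Put
\[
\lambda_j=-re^{i(m+1-2j)\vartheta}\quad(r>0),\qquad
\lambda_1+\dots+\lambda_j=-re^{i(m-j)\vartheta}\,\frac{\sin j\vartheta}{\sin\vartheta}.
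\]
By \eqref{amp}, the single wave $v\,e^{i\sum\lambda_jx_j}$ satisfies the $m$-particle contact conditions with $c=0$. The partial sums have negative imaginary part for $j<m$, so the wave decays in all relative coordinates. Its total momentum is a nonzero real multiple of $r$. Its energy is $r^2\sin2m\vartheta/\sin2\vartheta<0$.

A smooth packet in $r$ therefore lies in $\cS_m$ and has $T+\kappa I<0$, by Plancherel's theorem in the coordinate $x_m$. This remains true after a distant cutoff. Under a norm-preserving contraction by a factor $s$, both $T$ and $I$ grow like $s^2$, while $D$ grows like $s$. Hence $\cE\to-\infty$ for every $c$. For $N>m$, put the remaining particles in a fixed state far to the right.

For $n>k$ take $\vartheta=\varphi$ and $m=n$; this proves (3). For any $n$, taking $m=n$ and $\vartheta$ just above $\pi/2n$ shows that no constant below $\cot(\pi/2n)$ is possible in \eqref{main}. This value equals $[n-1]$ when $n=2$ or $n=k$. \hfill$\square$

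\medskip
The same strings settle the other entries of iii). In case (a) with $\kappa\ne0$ every length $m$ is available, so the gas collapses for large $N$. In case (c) one channel has $|\kappa_a|>1$, so two particles already collapse. In case (b) with the hard core in channel $1$, replace $E_j$ by $[2]-E_j$. This preserves \eqref{hecke} and interchanges $n$ and $k$ in \eqref{markov}, so parts (1) and (2) hold with $n$ and $k$ interchanged. Hence every pair $n,k\ge2$ admits a solvable gas with a channel-dependent interaction whose energy is nonnegative for all $N$.

\section{Concluding remarks}\label{s4}

The construction of \cite{K10} has a non-Abelian counterpart for all $SU(n)_k$ with $n,k\ge2$. On the lattice it gives an integrable point of the anyonic $t$--$J$ model. In the continuum it gives a derivative NLS field model whose two-body scattering acts nontrivially on the fusion space.

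Two features have no Abelian analogue. The derivative coupling is fixed by the statistics, up to sign. The model can also be stable for all particle numbers, because the fusion rules exclude the long strings that make the Abelian gas collapse. For example, at $c\ge0$ the Fibonacci gas obeys $\cE\ge(1-\tan\frac\pi5)T$, and the Ising gas lies exactly on the threshold.

All results are for the infinite line or chain. For the field model, integrability means the Bethe solution and the factorized scattering of iii) and iv); commuting transfer matrices were constructed only on the lattice. We have not proved completeness of the Bethe states. The Bethe equations on a ring, the thermodynamics of the stable gases, and the optimal constant in \eqref{main} for $2<n<k$ are also left open.

\end{document}
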